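\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Res}{\mathscr R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}
\setlist[enumerate]{nosep,leftmargin=2.2em,label=\textup{(\alph*)}}
\title{Restrictions of doubling measures to open sets\\with porous boundary: a geometric classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
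\begin{document}
\maketitle

\begin{abstract}
For a bounded open set $\Omega\subset\R^n$, let $\D(\Omega)$ consist of the doubling measures on $\Omega$, and let $\Res(\Omega)$ consist of the restrictions to $\Omega$ of doubling measures on $\R^n$. When $\partial\Omega$ is porous, we characterize each of the relations $\Res(\Omega)\cap\D(\Omega)\ne\varnothing$, $\varnothing\ne\D(\Omega)\subseteq\Res(\Omega)$ and $\Res(\Omega)\subseteq\D(\Omega)$ by a geometric condition in which no measure appears. This solves the classification problem left open by Wang and Wen for piecewise $C^1$ Jordan domains. For a cusp of monotone width, one explicit inequality decides between inclusion and disjointness. For a prescribed measure we prove a potential criterion, valid whenever the boundary is porous, and a criterion by two monotone recursions, valid on every bounded open set. One of these recursions settles the extension problem on every bounded Borel set that is not fat.
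\end{abstract}
\noindent\textbf{Keywords:} doubling measure; restriction; extension; porosity; cusp; Markov chain.\\
\noindent\textbf{MSC[2020]:} 28A75

\section{Introduction and main results}

Every nonempty compact subset of $\R^n$ carries a doubling measure~\cite{VK}. Such a measure need not extend to a doubling measure on $\R^n$, and a doubling measure on $\R^n$ may lose the doubling property on a subset. The question of which measures extend goes back to Kaufman and Wu~\cite{KW}.

For $X\subset\R^n$ put $B_X(x,r)=X\cap B(x,r)$, where balls are open. Let $\D(X)$ be the class of Borel measures $\mu$ on $X$ such that, for some $D_\mu$,
\[
0<\mu(B_X(x,2r))\le D_\mu\,\mu(B_X(x,r))<\infty\qquad(x\in X,\ r>0),
\]
and put $\Res(X)=\{\nu|_X:\nu\in\D(\R^n)\}$.

Wang and Wen~\cite{WW} studied these classes on piecewise $C^1$ Jordan domains in the plane. If such a domain has a cusp of zero interior angle, three things can happen: $\D(\Omega)\subsetneq\Res(\Omega)$, the classes are disjoint, or they meet and neither contains the other. They gave sufficient conditions for the first two cases, which are exhaustive when the arcs are smooth up to the tip, and an example of the third. Their paper ends with the problem of describing the three families of domains in purely geometric terms. We solve this problem, in every dimension and for all open sets with porous boundary.

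\subsection{The boundary convention and boundary layers}

Throughout, $\Omega\subset\R^n$ is nonempty, bounded and open, $E=\overline\Omega$, and $d(x)=\dist(x,\partial\Omega)$ for $x\in\R^n$. After a dilation we assume $\diam E<1/2$. Extension by zero identifies $\D(\Omega)$ with $\{\mu\in\D(E):\mu(\partial\Omega)=0\}$. This class can be empty~\cite{Sak}.

The boundary is \emph{porous} if, for some $\kappa_0>0$, every ball $B(x,r)\subset\R^n$ contains a ball of radius $\kappa_0r$ that misses $\partial\Omega$. Finite unions of Lipschitz graphs are porous, so all the domains of~\cite{WW} qualify.

Write $r_k=2^{-k}$. A \emph{test ball} is a ball $B=B_E(x,r_k)$ with a specified center $x\in E$ and integer $k\ge0$. Its \emph{thinness} and its \emph{layer} of integer depth $h\ge0$ are
\[
\beta(B)=\max\Big\{0,\ \log_2\frac{r_k}{\sup_Bd}\Big\},\qquad
\Sigma(B,h)=\{y\in B:d(y)<r_{k+h}\}.
\]
We measure the size of a layer in two ways.

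\begin{definition}
(a) The \emph{enlargement} of a relatively open set $O\subset E$ is
\[
O^*=\bigcup\{B_E(x,2r):x\in E,\ r>0,\ B_E(x,r)\subset O\}.
\]
Its $j$-fold iterate is denoted by $O^{*j}$, with $O^{*0}=O$.

(b) Let $B=B_X(x,r)$ and $0<\kappa<1$. A set $P\subset B$ is \emph{$\kappa$-porous on $j$ scales in $B$} if, for every $z\in P$, there are at least $j$ radii $t=2^{-i}r$, $i\ge0$, for which $B_X(z,t)$ contains a point at distance at least $\kappa t$ from $P$.
\end{definition}

In (b) the scales may depend on $z$. For a test ball we have $X=E$, so the holes are centered in $E$.

\begin{definition}
In the following conditions $B$ ranges over all test balls, and $K,j$ are positive integers.
\begin{enumerate}
\item $\Omega$ satisfies the \emph{escape condition} if there is $K$ such that
\[
B\not\subset\Sigma(B,Kj)^{*j}\qquad\text{whenever }j\ge1+\beta(B).
\]
\item $\Omega$ satisfies the \emph{covering condition} if there is $\kappa$ with the following property. For every $\eta>0$ there is $K$ such that, whenever $j\ge K(1+\beta(B))$, the layer $\Sigma(B,Kj)$ is a union of at most $2^{\eta j}$ sets, each $\kappa$-porous on $j$ scales in $B$.
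\item $\Omega$ is \emph{plump} if $\sup_B\beta(B)<\infty$.
\end{enumerate}
\end{definition}

Plumpness is the usual interior ball condition. The other two conditions allow arbitrarily thin balls, and restrict only the layers whose depth is large compared with the thinness.

\subsection{Relations between the two classes}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded open set with porous boundary.
\begin{enumerate}
\item $\Res(\Omega)\cap\D(\Omega)\ne\varnothing$ if and only if $\Omega$ satisfies the escape condition.
\item $\varnothing\ne\D(\Omega)\subseteq\Res(\Omega)$ if and only if $\Omega$ satisfies the covering condition. In that case $\kappa$ can be chosen to depend only on $n$.
\item $\Res(\Omega)\subseteq\D(\Omega)$ if and only if $\Omega$ is plump. In that case the classes are equal.
\end{enumerate}
\end{theorem}

A piecewise $C^1$ Jordan domain has $\D(\Omega)\ne\varnothing$ by \cite[Section~1.1]{WW}, and it is not plump if it has a cusp of zero interior angle. So Theorem~\ref{thm:main} answers the question above.

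\begin{corollary}
Let $\Omega$ be a piecewise $C^1$ Jordan domain with a cusp of zero interior angle. If the covering condition holds, then $\D(\Omega)\subsetneq\Res(\Omega)$. If the escape condition fails, the classes are disjoint. In all other cases they meet and neither contains the other.
\end{corollary}

For monotone widths the last case does not occur, and the two conditions reduce to one inequality.

\begin{theorem}\label{thm:monotone}
Let $f$ be nondecreasing and $\frac12$-Lipschitz on $[0,a]$, with $f(0)=0$ and $f>0$ on $(0,a]$. Put $\Omega=\{(t,y)\in\R^2:0<t<a,\ |y|<f(t)\}$. If there are $c,N>0$ such that
\begin{equation}\label{eq:monotone}
\frac{f(s)}{t-s}\ge c\Big(\frac st\cdot\frac{f(t)}{t-s}\Big)^N
\qquad\text{whenever }0<s<t\le a\text{ and }f(t)\le t-s,
\end{equation}
then $\varnothing\ne\D(\Omega)\subseteq\Res(\Omega)$. Otherwise $\Res(\Omega)\cap\D(\Omega)=\varnothing$.
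\end{theorem}

This closes the gap between the sufficient condition $f(2t)\le Cf(t)$ of \cite[Proposition~3.6]{WW} and the necessary condition $f(t)\ge ct^N$ of \cite[Theorem~1.3]{WW}.

\subsection{Membership of a prescribed measure}

The criterion of \cite[Theorem~1.7]{WW} tests the axial projection of a doubling measure on a planar cusp. The next theorem needs no axis, and does not assume $\mu\in\D(\Omega)$.

\begin{theorem}\label{thm:potential}
Suppose that $\partial\Omega$ is porous, and let $\mu$ be a nonzero finite Borel measure on $\Omega$. Then $\mu\in\Res(\Omega)$ if and only if there are $\varepsilon,N,C>0$ such that, for every $x\in\Omega$,
\begin{gather}
\mu(B(x,2r))\le C\mu(B(x,r))\qquad(0<r\le d(x)/4),\label{eq:local}\\
\int_\Omega\Big(\frac{d(x)}{d(x)+|x-y|}\Big)^N\Big(\frac{d(x)}{d(y)}\Big)^\varepsilon\dd\mu(y)
\le C\mu\big(B(x,d(x)/2)\big).\label{eq:potential}
\end{gather}
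The extension can be chosen absolutely continuous outside $\Omega$.
\end{theorem}

Our last criterion does not require porosity. Let $\mu$ be a nonzero finite measure on a Borel set $A\subset(0,1)^n$, and let $Q$ range over the half-open dyadic subcubes of $Q_0=[0,1)^n$. Write $R\prec Q$ if $R$ is a child of $Q$. Write $R\sim Q$ if their closures meet and their generations differ by at most one. Put $L^0(Q)=\mu(Q)$. Put $U^0(Q)=\mu(Q)$ if $\overline Q\subset A$, and $U^0(Q)=\infty$ otherwise. For $\Gamma\ge1$ define
\begin{align*}
L^{i+1}(Q)&=\max\Big\{L^i(Q),\ \sum_{R\prec Q}L^i(R),\ \Gamma^{-1}\max_{R\sim Q}L^i(R)\Big\},\\
U^{i+1}(Q)&=\min\Big\{U^i(Q),\ \sum_{R\prec Q}U^i(R),\ \Gamma\min_{R\sim Q}U^i(R)\Big\},
\end{align*}
and let $L_\Gamma,U_\Gamma$ be the monotone limits. Recall that a set is \emph{fat} if every measure in $\D(\R^n)$ gives it positive mass.

\begin{theorem}\label{thm:envelope}
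\textup{(a)} If $A$ is open, then $\mu\in\Res(A)$ if and only if $L_\Gamma\le U_\Gamma$ for some $\Gamma$.

\textup{(b)} If $A$ is not fat, for example if it has Lebesgue measure zero, then $\mu\in\Res(A)$ if and only if $L_\Gamma(Q_0)<\infty$ for some $\Gamma$.
\end{theorem}

Part (a) replaces the feasibility problem of \cite[Theorem~3.12]{WW} by a comparison of two independently computed functions. We give no criterion for general fat sets that are not open. We also do not classify open sets with nonporous boundary; Remark~\ref{rem:sharp} shows that Theorem~\ref{thm:main} fails for them.

\subsection{Related work and proof strategy}

The closest work is~\cite{WW}. The form of \eqref{eq:potential} and the use of a positive kernel to build the extension come from there. So does the idea of destroying doubling with a weight that vanishes on part of a thin region. In a sequel~\cite{WW2}, the same authors treat homogeneous Cantor sets and give explicit series tests for certain measures on them. Theorem~\ref{thm:envelope}(b) is less explicit, but covers all measures on all bounded nonfat Borel sets. Redistribution of mass on Whitney cubes appears in~\cite{WWW}. For Muckenhoupt weights the analogous extension theorem is due to Wolff; see Kurki and Mudarra~\cite{KM}.

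The enlargement $O^*$ is the predecessor operation of Flesch, Predtetchinski and Suomala~\cite{FPS}. They showed that, for finite unions of balls, it governs the extreme ratios of doubling masses. We need one measure that works for all balls and layers at once, and we obtain it by dynamic programming. A recursive test for the null sets of dyadic doubling measures was given by Wu~\cite{Wu}. Porosity on $j$ scales is a finite form of the mean porosity of Koskela and Rohde~\cite{KR}. Entropy arguments for porous measures are surveyed in~\cite{Shm}.

Theorem~\ref{thm:potential} reduces Theorem~\ref{thm:main} to exponential decay of the masses of layers. The main task is to produce measures, and we construct them as limit laws of Markov chains on nets. This is a probabilistic variant of the construction in~\cite{VK}. Under the escape condition a chain can be steered away from every layer. For the necessity of the covering condition we show that a probability measure on a layer either can be imitated by a chain at a small cost in entropy, or gives substantial mass to a porous set. Section~2 contains these constructions, and Section~3 the proofs of the theorems.

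\section{Main lemmas}

Constants, including those in $\lesssim$ and $\asymp$, may depend on $n$, on $\Omega$ and on fixed parameters and measures, but not on points or scales. We use two elementary facts without comment. A doubling measure changes by at most a power of $R/r$ between nested balls of radii $r\le R$. Also, $\sum_we^{-c|w-x|/r}\le C(c,n)$ when $w$ ranges over an $r$-separated set.

\subsection{Porous sets and enlargements}

The first lemma is a standard estimate. We use the maximal function argument of Bojarski~\cite{Boj}; compare~\cite{KR}.

\begin{lemma}\label{lem:porous}
Let $X\subset\R^n$ be closed and $\mu\in\D(X)$. If $P$ is $\kappa$-porous on $j$ scales in $B=B_X(x,r)$, then $P$ has outer measure at most $C2^{-cj}\mu(B)$, where $c,C>0$ depend only on $\kappa$ and $D_\mu$. In particular, if $\partial\Omega$ is porous and $\nu\in\D(\R^n)$, there is $\alpha>0$ such that
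\begin{equation}\label{eq:ambient}
\nu(\{y\in B(x,r):d(y)<\delta\})\lesssim(\delta/r)^\alpha\,\nu(B(x,r))\qquad(x\in\R^n,\ r,\delta>0).
\end{equation}
\end{lemma}
\begin{proof}
For each $t=2^{-i}r$, $i\ge0$, choose a maximal $\kappa t$-separated subset of $\{y\in X:\kappa t\le\dist(y,P)<t\}$. To each chosen point attach $H=B_X(y,\kappa t/2)$ and $H'=B_X(y,2t)$. For fixed $t$ the balls $H$ are disjoint, and their points have distance between $\kappa t/2$ and $2t$ from $P$. So all the balls $H$ have bounded overlap, and they lie in $B_X(x,3r)$. The function $F=\sum\mathbf1_{H'}$ is at least $j$ on $P$.

Let $M$ be the uncentered maximal operator of $(X,\mu)$. For $p\ge2$ its norm on $L^{p'}(\mu)$ is at most $Cp$; see \cite[Chapter~2]{Hei}. Hence, for $g\ge0$,
\[
\int Fg\dd\mu\lesssim\sum\int_HMg\dd\mu\lesssim\int_{B_X(x,3r)}Mg\dd\mu\lesssim p\,\mu(B)^{1/p}\|g\|_{p'}.
\]
Thus $\|F\|_p\le C_0p\,\mu(B)^{1/p}$. For $j\ge4C_0$, Chebyshev's inequality with $p=j/(2C_0)$ gives $\mu\{F\ge j\}\le2^{-p}\mu(B)$. Smaller $j$ are covered by the constant $C$.

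The set in \eqref{eq:ambient} has holes of relative size $\kappa_0/2$ at every scale between $2\delta/\kappa_0$ and $r$. So \eqref{eq:ambient} follows by taking $X=\R^n$.
\end{proof}

\begin{lemma}\label{lem:enlarge}
\textup{(a)} If $\mu\in\D(E)$ and $O\subset E$ is relatively open, then $\mu(O^*)\le D_\mu^4\mu(O)$.

\textup{(b)} Suppose that the escape condition holds with constant $K$. For test balls $B=B_E(x,r_k)$ and $B'=B_E(x',r_{k'})$ with $k'\ge k$,
\begin{equation}\label{eq:growth}
\beta(B')\le3K\big(1+\beta(B)+k'-k+\log_2(1+|x-x'|/r_k)\big).
\end{equation}
\end{lemma}
\begin{proof}
Part (a), which is in~\cite{FPS}, follows by applying the $5r$-covering lemma to the balls that define $O^*$.

For (b), let $R$ be the least of the numbers $r_l$, $l\ge0$, that is at least $|x-x'|+r_k$, or $R=1$ if there is none. Then $\widehat B=B_E(x,R)$ contains $B\cup B'$, and $\beta(\widehat B)\le\beta(B)+\log_2(R/r_k)$. Put $j=\lceil1+\beta(B)+\log_2(R/r_{k'})\rceil$. Then $j\ge1+\beta(\widehat B)$ and $\widehat B\subset B_E(x',2R)\subset(B')^{*j}$. The escape condition gives $B'\not\subset\Sigma(\widehat B,Kj)$. Hence $\sup_{B'}d\ge2^{-Kj}R$ and $\beta(B')\le Kj$. Finally, $R\le2(|x-x'|+r_k)$.
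\end{proof}

\subsection{Doubling measures from Markov chains}

\begin{lemma}\label{lem:chain}
Let $X\subset\R^n$ be compact. For $k\ge0$ let $X_k\subset X$ be $r_k$-separated, with every point of $X$ at distance less than $nr_k$ from $X_k$, and let $X_0$ be a single point. Let $(Y_k)$ be a Markov chain with $Y_k\in X_k$ whose transition probabilities satisfy
\begin{equation}\label{eq:tail}
p_k(v,w)\le\Lambda e^{-6|v-w|/r_k}.
\end{equation}
\begin{enumerate}
\item The variable $Z_k=r_k^{-1}\sum_{i\ge k}|Y_{i+1}-Y_i|$ satisfies $\Ex[e^{5Z_k}\mid Y_k]\le C$.
\item Suppose also that the laws $m_k$ of $Y_k$ satisfy
\begin{equation}\label{eq:harnack}
m_k(v)\le\Lambda e^{4|v-v'|/r_k}m_k(v')\qquad(v,v'\in X_k).
\end{equation}
Then the law $\mu$ of $\lim Y_k$ belongs to $\D(X)$. Moreover, $\mu(B_X(x,r_k))\asymp m_k(v)$ whenever $x\in X$, $v\in X_k$ and $|x-v|<nr_k$.
\end{enumerate}
All constants depend only on $n$ and $\Lambda$.
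\end{lemma}
\begin{proof}
Put $\xi_i=|Y_{i+1}-Y_i|/r_i$. By \eqref{eq:tail}, $\Ex[e^{5\xi_i}\mid Y_i]\le C_0$. Jensen's inequality gives $\Ex[e^{5t\xi_i}\mid Y_i]\le C_0^t$ for $0<t\le1$. Since $Z_k=\sum_{i\ge k}2^{k-i}\xi_i$, part (a) holds with $C=C_0^2$.

Choose $A\ge4n$ such that $\Prob(Z_k\ge A-n\mid Y_k)\le1/2$ for all $k$. For $x,v$ as in (b), we have $\mu(B_X(x,Ar_k))\ge m_k(v)/2>0$. By (a) and \eqref{eq:harnack},
\[
\mu(B_X(x,4Ar_k))\lesssim\sum_{v'\in X_k}m_k(v')e^{-5|v-v'|/r_k}\lesssim m_k(v).
\]
This proves doubling for radii up to $2A$. Larger balls equal $X$. The last assertion follows from these two bounds and doubling.
\end{proof}

From now on, except in Lemma~\ref{lem:sandwich}, $X_k$ is a maximal $r_k$-separated subset of $E$. Points of different levels $k$ are regarded as distinct. For $v\in X_k$ put $B_v=B_E(v,r_k)$ and $\beta(v)=\beta(B_v)$. The balls $B_v$, $v\in X_k$, cover $E$ with bounded overlap.

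A \emph{row} at $v\in X_k$ is a probability vector $p$ on $X_{k+1}$. It is \emph{$\Lambda$-admissible} if
\[
p(w)\le\Lambda e^{-6|v-w|/r_k},\qquad p(w)\le\Lambda e^{8|w-w'|/r_k}p(w')\qquad(w,w'\in X_{k+1}).
\]
A chain is $\Lambda$-admissible if all its rows are. Since $8/r_k=4/r_{k+1}$, such a chain satisfies \eqref{eq:harnack}, and its limit law is doubling. The rows may be chosen independently at different points.

If $u>0$ satisfies $u(w)\le C(1+|w-w'|/r_k)^Nu(w')$ on $X_{k+1}$, then the row proportional to
\begin{equation}\label{eq:row}
u(w)\,e^{-7|v-w|/r_k}
\end{equation}
is admissible, with $\Lambda$ depending only on $C,N,n$. We write $\pi(v,\cdot)$ for this row when $u=1$. In particular, $\D(E)\ne\varnothing$.

For a test ball $B=B_E(x,r_k)$, fix $v_B\in X_k$ with $|v_B-x|<r_k$, and put
\[
S(B,h)=\{w\in X_{k+h}:B_w\cap\Sigma(B,h)\ne\varnothing\}.
\]
We say that a chain is \emph{$K$-good} if, for every test ball,
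\begin{equation}\label{eq:good}
m_{k+h}(S(B,h))\le2^{-h/K}m_k(v_B)\qquad\text{whenever }h\ge K(1+\beta(B)).
\end{equation}
This property weakens as $K$ increases. It holds for some $K$ whenever the left side is bounded by $C2^{C\beta(B)-ch}m_k(v_B)$.

\subsection{A chain that avoids all layers}

Call $v\in X_k$ \emph{shallow} if $d(v)<2r_k$. Every point of $S(B,h)$ is shallow.

\begin{lemma}\label{lem:escape}
Suppose that $\Omega$ satisfies the escape condition. There are an admissible chain and $\varepsilon>0$ such that
\begin{equation}\label{eq:shallow}
\Prob(Y_{k+i}\text{ is shallow}\mid Y_k=v)\lesssim2^{\beta(v)-\varepsilon i}\qquad(v\in X_k,\ i\ge0).
\end{equation}
This chain is $K'$-good for some $K'$.
\end{lemma}
\begin{proof}
Let $K$ be the constant in the escape condition. Put $\gamma=1/(24K)$ and $\varepsilon=\gamma/(4K)$. For $v\in X_k$ put
\[
t(v)=1+d(v)/r_k,\qquad W(v)=2^{\gamma\beta(v)}/t(v).
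\]
We write $\Prob_v,\Ex_v$ for a chain started at $v$. We first find $\Lambda$ and $C_1$ with the following property. For each $v\in X_k$ there are $h\ge1$ and $\Lambda$-admissible rows, both depending on $v$, such that
\begin{equation}\label{eq:stage}
2^{\varepsilon h}\,\Ex_vW(Y_{k+h})\le\tfrac12W(v),\qquad
\sum_{i<h}2^{\varepsilon i}\,\Prob_v(Y_{k+i}\text{ is shallow})\le C_1W(v).
\end{equation}

\emph{Steering from one point.}
Let $j=\lceil j_0+\beta(v)+2\log_2t(v)\rceil$ and $h=4Kj$, where $j_0\ge1$ is a large constant. Put $R=\min\{1,2^jr_k\}$, $\widehat B=B_E(v,R)$ and $O=\Sigma(\widehat B,2Kj)$. Since $1+\beta(\widehat B)\le2j$, the escape condition gives $\widehat B\not\subset O^{*2j}$. Since $\widehat B\subset B_v^{*j}$, it follows that $B_v\not\subset O^{*j}$. For every net point $w$ put
\[
g(w)=\inf\{i\ge0:B_w\subset O^{*i}\}\in[0,\infty].
\]
Thus $g(v)>j$.

Let $w\in X_l$. The ball $B_w$ is covered by the finitely many balls of level $l+1$ that meet it. So the center $w^+$ of one of them satisfies $g(w^+)\ge g(w)$. For any $w'\in X_{l+1}$, repeated enlargement of $B_{w'}$ gives
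\[
g(w)\le g(w')+2+\log_2(1+|w-w'|/r_l).
\]
At $w$, move to $w^+$ with probability $1-\tau$, and use $\pi(w,\cdot)$ with probability $\tau$. For a sufficiently small $\tau=\tau(K,n)>0$,
\[
\Ex\big[2^{-8Kg(Y_{l+1})}\mid Y_l=w\big]\le2\cdot2^{-8Kg(w)}.
\]
These rows lie between $\tau\pi(w,\cdot)$ and $C\pi(w,\cdot)$, so they are admissible with $\Lambda=\Lambda(K,n)$. Iterating, we obtain $\Prob_v(g(Y_{k+h})=0)\le2^{h-8Kj}=2^{-h}$. By Lemma~\ref{lem:chain}(a), also $\Prob_v(Z_k\ge2^{j-1})\le2^{-h}$ if $j_0$ is large.

Suppose that neither of these events occurs. Then $B_{Y_{k+h}}$ lies in $\widehat B$ but not in $O$, so it contains a point $y$ with $d(y)\ge2^{-2Kj}R\ge2^{h/2}r_{k+h}$. Hence $t(Y_{k+h})\ge2^{h/2}$ and $\beta(Y_{k+h})=0$, which gives $W(Y_{k+h})\le2^{-h/2}$. In all cases \eqref{eq:growth} gives
\[
\beta(Y_{k+h})\le3K\big(2h+\log_2(1+Z_k)\big),\qquad\text{so}\qquad W(Y_{k+h})^2\le2^{h/2}(1+Z_k).
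\]
The Cauchy--Schwarz inequality on the exceptional event now yields $\Ex_vW(Y_{k+h})\le C2^{-h/4}$, with $C$ independent of $j_0$. Therefore
\[
2^{\varepsilon h}\,\Ex_vW(Y_{k+h})\le C2^{-h/8}\le C2^{-j_0/2}/t(v).
\]
Fixing $j_0$ large proves the first part of \eqref{eq:stage}.

If some $Y_{k+i}$ is shallow, then $Z_k>t(v)-3$. This has probability at most $Ce^{-5t(v)}$. Since $2^{\varepsilon h}=2^{\gamma j}\lesssim2^{\gamma\beta(v)}t(v)^{2\gamma}$, the second part follows.

\emph{One chain for all points.}
Fix an integer $m$. Put $V_m=0$ on levels greater than $m$. On the other levels define, recursively,
\begin{equation}\label{eq:bellman}
V_m(v)=\mathbf1_{\{v\text{ is shallow}\}}+2^\varepsilon\min_p\sum_wp(w)V_m(w),
\end{equation}
where $p$ ranges over the compact set of $\Lambda$-admissible rows at $v$. Using the rows from \eqref{eq:stage} as competitors for $h$ steps gives
\[
V_m(v)\le C_1W(v)+2^{\varepsilon h}\,\Ex_vV_m(Y_{k+h}).
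\]
Downward induction on the level then gives $V_m\le2C_1W$. The functions $V_m$ increase to a limit $V\le2C_1W$. Since each level is finite, $V$ satisfies \eqref{eq:bellman} everywhere. Choose a minimizing row for $V$ at each point. The resulting chain has $2^{\varepsilon i}\Prob_v(Y_{k+i}\text{ is shallow})\le V(v)$, which proves \eqref{eq:shallow}.

Finally, let $B$ be a test ball of radius $r_k$. By \eqref{eq:shallow} and Lemma~\ref{lem:chain}(a),
\[
m_{k+h}(S(B,h))\lesssim\sum_{v\in X_k}m_k(v)\min\big\{2^{\beta(v)-\varepsilon h},\,e^{-5|v-v_B|/r_k}\big\}.
\]
Bound the minimum by the geometric mean with weights $1/10$ and $9/10$. Then bound $m_k(v)$ by \eqref{eq:harnack} and $\beta(v)$ by \eqref{eq:growth}. The sum is at most $C2^{C\beta(B)-\varepsilon h/10}m_k(v_B)$.
\end{proof}

\subsection{Entropy and porous pieces}

Let $\sigma$ be a probability measure on $E$ and $0<\delta\le2^{-n-1}$. Call $B(y,r_l)$, where $y\in E$ and $l\in\mathbb Z$, \emph{unbalanced} if
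\[
\sigma(B(y,r_l/2))\le\delta\,\sigma(B(y,r_l)).
\]
Let $F_l$ be the union of the unbalanced balls of radius $r_l$. For a test ball $B$ of radius $r_k$ and a probability measure $\sigma$ on $S(B,h)$, put
\[
b_\delta(\sigma)=\sum_{l=k+1}^{k+h}\sigma(F_l).
\]
The next two lemmas treat small and large values of $b_\delta(\sigma)$.

\begin{lemma}\label{lem:entropy}
There are $\Lambda,C$, depending only on $n$ and $\delta$, with the following property. For every $B$, $h\ge1$ and $\sigma$ as above, some $\Lambda$-admissible chain satisfies
\[
m_{k+h}(S(B,h))\ge e^{-C(1+b_\delta(\sigma))}\,m_k(v_B).
\]
\end{lemma}
\begin{proof}
\emph{A backward chain.}
Let $T_{k+h}$ have law $\sigma$. Given $T_{l+1}=w$, where $k\le l<k+h$, choose $T_l=v\in X_l$ with probability $q_l(w,v)$ proportional to $e^{-7|v-w|/r_l}$. The normalizing factors are comparable to $1$. Let $\sigma_l$ be the law of $T_l$. The proof of Lemma~\ref{lem:chain}(a), with the steps revealed in reverse order, gives
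\begin{equation}\label{eq:back}
\Ex\big[e^{5|T_l-T_{k+h}|/r_l}\mid T_{k+h}\big]\le C.
\end{equation}
For $w\in X_l$ put $\Pi_l(w)=\max_{i\ge0}\delta^i\sigma(B(w,2^ir_l))$. We claim that
\[
c_0\,\sigma(B_w)\le\sigma_l(w)\le C\,\Pi_l(w).
\]
The upper bound follows from \eqref{eq:back} by summing over dyadic annuli. For $l=k+h$ the lower bound is trivial. For $l<k+h$, suppose that $T_{k+h}\in B_w$. By \eqref{eq:back}, we have $|T_{l+1}-w|\lesssim r_l$ with probability at least $1/2$, and then the step to $w$ has probability bounded below.

Put $u_l=\max\{\sigma_l,c_0\Pi_l\}$, so that $u_l\asymp\Pi_l$. Ball inclusions give
\[
\Pi_l(w)\le\delta^{-1}(1+|w-w'|/r_l)^{\log_2(1/\delta)}\,\Pi_l(w').
\]
If the maximum defining $\Pi_l(w)$ is attained at $i=0$, then $u_l(w)=\sigma_l(w)$. If it is attained at $i\ge1$, comparison with $i-1$ shows that $B(w,2^ir_l)$ is unbalanced. No point lies in more than $C2^{in}$ of the balls $B(w,2^ir_l)$, $w\in X_l$. Hence
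\begin{equation}\label{eq:excess}
\sum_wu_l(w)\le1+C\sum_{i\ge1}(2^n\delta)^i\sigma(F_{l-i})\le1+C\sum_{i\ge1}2^{-i}\sigma(F_{l-i}).
\end{equation}

\emph{The forward chain.}
For $k\le l<k+h$ define
\[
p_l(v,w)=\frac{u_{l+1}(w)q_l(w,v)}{z_l(v)},\qquad z_l(v)=\sum_wu_{l+1}(w)q_l(w,v).
\]
These rows have the form \eqref{eq:row}, so they are admissible. Use the rows $\pi$ on all other levels. Along the path $(T_k,\dots,T_{k+h})$, the ratio of the forward probability to the backward probability is
\[
\frac{m_k(T_k)}{\sigma(T_{k+h})}\prod_{l=k}^{k+h-1}\frac{u_{l+1}(T_{l+1})}{z_l(T_l)}
\ \ge\ m_k(T_k)\prod_{l=k}^{k+h-1}\frac{\sigma_l(T_l)}{z_l(T_l)}.
\]
The expectation of this ratio is at most $m_{k+h}(S(B,h))$. Jensen's inequality, used twice, gives
\[
\log m_{k+h}(S(B,h))\ge\Ex\log m_k(T_k)-\sum_{l=k}^{k+h-1}\log\sum_vz_l(v).
\]
By \eqref{eq:harnack} and \eqref{eq:back}, the first term on the right is at least $\log m_k(v_B)-C$. Since $\sum_vz_l(v)=\sum_wu_{l+1}(w)$, the sum over $l$ is at most $C(1+b_\delta(\sigma))$ by \eqref{eq:excess}.
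\end{proof}

\begin{lemma}\label{lem:coding}
There is $\kappa=\kappa(n)$ such that, for every $\eta>0$, some $\delta\in(0,2^{-n-1}]$ has the following property. Given $\theta>0$, there are $K_0,c>0$ such that, if $K,j\ge K_0$, $h=Kj$, and $\sigma$ is a probability measure on $S(B,h)$ with $b_\delta(\sigma)\ge\theta h$, then some $G\subset S(B,h)$ satisfies $\sigma(G)\ge c2^{-\eta j/2}$ and
\[
P_G=\Sigma(B,h)\cap\bigcup_{w\in G}B_w
\]
is $\kappa$-porous on $j$ scales in $B$.
\end{lemma}
\begin{proof}
Choose $\lambda\in(0,1)$ such that, for every $j$, at most $2^{\eta j/2}$ binary words of length $2j$ have at most $\lambda j$ ones. Choose $\delta\le\min\{8^{-1/\lambda},2^{-n-1}\}$. Fix an integer $a=a(n)$ with $2^a\ge64\sqrt n$. We use only the levels $k+a\le l\le k+h-2$. For large $K_0$ they contribute at least $\theta h/2$ to $b_\delta(\sigma)$.

\emph{Choice of a tree.}
We use the well-known one-third trick. Translate the dyadic grid by the vectors in $\{0,1/3\}^n$. On the line, the endpoints of the intervals of length $8r_l$ in the two grids are at least $8r_l/3$ apart. So each ball of radius $r_l$ lies in a cube of side $8r_l$ from one of the $2^n$ grids. Separating the levels modulo $a$ gives $J=2^na$ trees of cubes, in which each cube has $2^{an}$ children.

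Mark a cube $Q$ of side $8r_l$ if it contains an unbalanced ball of radius $r_l$, and fix one such ball $B(y_Q,r_l)$. Let $H_Q$ be the union of the children of $Q$ that meet $B(y_Q,3r_l/8)$. The children have diameter at most $r_l/8$, so
\[
B(y_Q,3r_l/8)\subset H_Q\subset B(y_Q,r_l/2),\qquad\sigma(H_Q)\le\delta\sigma(Q).
\]
In one of the trees, the $\sigma$-average number of marked cubes containing a point is at least $\theta h/(2J)$. We work in that tree. The number never exceeds $h$, so it is at least $\theta h/(4J)$ on a set of mass at least $\theta/(4J)$. For $K\ge8J/\theta$ we have $\theta h/(4J)\ge2j$.

\emph{Coding.}
If $w\in S(B,h)$ lies in at least $2j$ marked cubes, let $Q_1\supset\dots\supset Q_{2j}$ be the largest $2j$ of them. Assign to $w$ the word $\xi$ with $\xi_i=1$ if $w\in H_{Q_i}$, and $\xi_i=0$ otherwise. Let $G_\xi$ be the set of points with word $\xi$.

All points of $Q_i$ have the same first $i$ marked cubes and the same first $i-1$ letters. Since $\sigma(H_{Q_i})\le\delta\sigma(Q_i)$, induction gives $\sigma(G_\xi)\le\delta^m$ when $\xi$ has $m$ ones. The words with more than $\lambda j$ ones therefore carry mass at most $4^j\delta^{\lambda j}\le2^{-j}$. For large $K_0$ this is less than $\theta/(8J)$. Hence some word $\xi$ with at most $\lambda j$ ones has
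\[
\sigma(G_\xi)\ge\frac\theta{8J}\,2^{-\eta j/2}.
\]
Put $G=G_\xi$.

Let $z\in P_G$, say $z\in B_w$ with $w\in G$. At least $j$ indices $i$ have $\xi_i=0$. For such an index let $Q$, of side $8r_l$, be the $i$th marked cube of $w$. Every point of $H_Q$ has $i$th letter $1$, so $H_Q\cap G=\varnothing$. Since $r_{k+h}\le r_l/4$,
\[
\dist(y_Q,P_G)\ge r_l/8,\qquad|z-y_Q|\le(8\sqrt n+1)r_l<r_{l-a}\le r_k.
\]
Distinct indices give distinct scales $r_{l-a}$. So we may take $\kappa=2^{-a-3}$.
\end{proof}

\subsection{A sandwich principle}

\begin{lemma}\label{lem:sandwich}
Let $0<L\le U<\infty$ be functions on the dyadic subcubes of $Q_0$ with
\[
\sum_{R\prec Q}L(R)\le L(Q),\qquad U(Q)\le\sum_{R\prec Q}U(R).
\]
Suppose that $L(R)\le\Gamma L(Q)$ and $U(R)\le\Gamma U(Q)$ whenever $R\sim Q$. Then some $\nu\in\D(\R^n)$ satisfies $L(Q)\lesssim\nu(Q)\lesssim U(Q)$ for all $Q$.
\end{lemma}
\begin{proof}
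Assume $L(Q_0)=1$, and write $|R-R'|$ for the distance between centers. Put $W=2U-L\asymp U$ and $\Delta(Q)=L(Q)-\sum_{R\prec Q}L(R)\ge0$. Then
\begin{equation}\label{eq:room}
W(Q)+\Delta(Q)\le\sum_{R\prec Q}W(R).
\end{equation}
Joining cubes through their ancestors shows that, on generation $k$, the values of $L$ and of $W$ at $R$ and $R'$ differ by a factor at most $C(1+|R-R'|/r_k)^N$.

We construct functions $0\le\phi_k\le W$ on generation $k$, starting from $\phi_0=0$. Given $\phi_k$, put
\[
\theta(R)=\frac{\phi_k(Q)+\Delta(Q)}{\sum_{R'\prec Q}W(R')}\qquad(R\prec Q).
\]
By \eqref{eq:room}, $0\le\theta\le1$. For distinct cubes of generation $k+1$ put
\[
J(R,R')=c\min\{W(R),W(R')\}\,e^{-7|R-R'|/r_k},
\]
where $c=c(n)$ is so small that $\sum_{R'\ne R}J(R,R')\le W(R)/2$. Choose $J(R,R)$ so that $\sum_{R'}J(R,R')=W(R)$. It is then comparable to the value given by the same formula. Define
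\[
\phi_{k+1}(R')=\sum_R\theta(R)J(R,R').
\]
Since $J$ is symmetric, $\phi_{k+1}\le W$. Also $J(R,R')\lesssim e^{8|R'-R''|/r_k}J(R,R'')$. Hence the functions $m_k=L+\phi_k$ satisfy \eqref{eq:harnack}, and $L\le m_k\le2U$.

From a cube $Q$ of generation $k$, send to $R'$ the mass
\[
L(R')\mathbf1_{\{R'\prec Q\}}+\sum_{R\prec Q}\theta(R)J(R,R').
\]
The total sent from $Q$ is $m_k(Q)$, and the total received by $R'$ is $m_{k+1}(R')$. Dividing by $m_k(Q)$ gives transition probabilities that satisfy \eqref{eq:tail}, because $\theta(R)W(R)\le m_k(Q)$. Apply Lemma~\ref{lem:chain} to $X=[0,1]^n$, with the centers of the cubes as nets. We obtain $\mu\in\D(X)$ with $\mu(Q)\asymp m_k(Q)$.

Extend $\mu$ to a measure $\nu$ on $\R^n$ by repeated reflection in the faces of $X$. If $x'\in X$ is the point corresponding to $x$, then $\nu(B(x,r))\asymp\mu(B_X(x',r))$ for $r\le1$. For $r\ge1$ we have $\nu(B(x,r))\asymp r^n$. Thus $\nu$ has the required properties.
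\end{proof}

\section{Proofs of the theorems}

In Sections~3.1--3.4 the boundary of $\Omega$ is assumed porous.

\subsection{The potential criterion and the layer test}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
\emph{Necessity.} Let $\mu=\nu|_\Omega$ with $\nu\in\D(\R^n)$. Then \eqref{eq:local} is clear. Take $0<\varepsilon<\alpha$, with $\alpha$ from \eqref{eq:ambient}, and put $s=\log_2D_\nu$. For $x\in\Omega$ and $R\ge d(x)$, summation over layers gives
\[
\int_{B(x,R)}(R/d)^\varepsilon\dd\mu\lesssim\nu(B(x,R))\lesssim(R/d(x))^s\mu\big(B(x,d(x)/2)\big).
\]
Summing over $R=2^id(x)$ proves \eqref{eq:potential} for any $N>s$.

\emph{Sufficiency.} Increasing $N$ weakens \eqref{eq:potential}, so assume $N>n$. By \eqref{eq:potential} at one point, $\rho=d^{-\varepsilon}\mu$ is a finite measure. Define
\[
\Phi(z,r)=r^\varepsilon\int\big(1+|z-y|/r\big)^{-N}\dd\rho(y),\qquad
\dd\nu=\dd\mu+\mathbf1_{\R^n\setminus E}(w)\,\frac{\Phi(w,d(w))}{d(w)^n}\dd w.
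\]
The left side of \eqref{eq:potential} is $\Phi(x,d(x))$. Also $\Phi(z,r)\asymp\Phi(z',r')$ when $r\asymp r'$ and $|z-z'|\lesssim r$. We claim that
\begin{equation}\label{eq:profile}
\nu(B(z,r))\asymp\Phi(z,r)\qquad\text{if }r\ge d(z)/8.
\end{equation}

On $B(z,r)$ we have $d\le9r$. Hence $\mu(B(z,r))\lesssim r^\varepsilon\rho(B(z,r))\lesssim\Phi(z,r)$. For the exterior mass, Tonelli's theorem reduces the upper bound to
\[
\int_{B(z,r)\setminus E}d(w)^{\varepsilon-n}\big(1+|w-y|/d(w)\big)^{-N}\dd w\lesssim r^\varepsilon\big(1+|z-y|/r\big)^{-N}.
\]
Consider the part of this integral where $d(w)\asymp2^{-i}r$. If $|z-y|\le2r$, it is at most $C(2^{-i}r)^\varepsilon$. If $|z-y|>2r$, it is at most $C2^{-i(N+\varepsilon-n)}r^\varepsilon(r/|z-y|)^N$. Both bounds are summable over $i\ge0$.

For the lower bound, choose $B(w,\kappa_0r)\subset B(z,r)$ missing $\partial\Omega$. Then $d(w)\asymp r$. If $w\in\Omega$, then \eqref{eq:local} and \eqref{eq:potential} give
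\[
\mu(B(w,\kappa_0r))\gtrsim\mu\big(B(w,d(w)/2)\big)\gtrsim\Phi(w,d(w))\asymp\Phi(z,r).
\]
If $w\notin E$, the density of $\nu$ on $B(w,\kappa_0r/2)$ is comparable to $r^{-n}\Phi(z,r)$. This proves \eqref{eq:profile}, and with it doubling for $r\ge d(z)/8$.

If $r<d(z)/8$, then $B(z,2r)$ lies either in $\Omega$, where \eqref{eq:local} applies, or outside $E$, where the density on it is comparable to a positive constant. Thus $\nu\in\D(\R^n)$, and $\nu|_\Omega=\mu$.
\end{proof}

\begin{lemma}\label{lem:test}
A measure $\mu\in\D(E)$ belongs to $\D(\Omega)\cap\Res(\Omega)$ if and only if there are $C,N,\alpha>0$ such that
\begin{equation}\label{eq:test}
\mu(\Sigma(B,h))\le C2^{N\beta(B)-\alpha h}\mu(B)\qquad\text{for all test balls $B$ and all }h\ge0.
\end{equation}
The limit law of an admissible chain has this property if and only if the chain is $K$-good for some $K$.
\end{lemma}
\begin{proof}
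Let $\mu=\nu|_\Omega$ with $\nu\in\D(\R^n)$, and let $B=B_E(x,r_k)$. The set $\Sigma^+=\bigcup_{w\in S(B,h)}B_w$ contains $\Sigma(B,h)$ and lies in $B(x,3r_k)\cap\{d<3r_{k+h}\}$. The set $\Omega\cap B(x,2r_k)$ contains a Euclidean ball of radius $2^{-\beta(B)-1}r_k$. So \eqref{eq:ambient}, with the doubling of $\nu$ and of $\mu$, gives
\begin{equation}\label{eq:testplus}
\mu(\Sigma^+)\lesssim2^{-\alpha h}\nu(B(x,3r_k))\lesssim2^{N\beta(B)-\alpha h}\mu(B).
\end{equation}

Conversely, assume \eqref{eq:test}. Letting $h\to\infty$ gives $\mu(\partial\Omega)=0$. Put $\varepsilon=\alpha/2$ and $s=\log_2D_\mu$. If $x\in\Omega$ and $1\ge r_k\ge d(x)$, then $B=B_E(x,r_k)$ has $2^{\beta(B)}\le r_k/d(x)$. Summation over layers gives
\[
\int_B(r_k/d)^\varepsilon\dd\mu\lesssim(r_k/d(x))^N\mu(B)\lesssim(r_k/d(x))^{N+s}\mu\big(B(x,d(x)/2)\big).
\]
Each $y\in E$ lies in such a ball with $r_k\le2(d(x)+|x-y|)$. Summing over $k$ proves \eqref{eq:potential} with exponent $N+s+1$. Theorem~\ref{thm:potential} gives $\mu\in\Res(\Omega)$.

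For an admissible chain, Lemma~\ref{lem:chain} gives $m_{k+h}(S(B,h))\asymp\mu(\Sigma^+)$ and $m_k(v_B)\asymp\mu(B)$. Thus \eqref{eq:testplus} implies \eqref{eq:good} for some $K$. In turn, \eqref{eq:good} implies \eqref{eq:test} with $N=1$ and $\alpha=1/K$, since that estimate is trivial for $h<K(1+\beta(B))$.
\end{proof}

\subsection{Nonempty intersection}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $\mu\in\D(\Omega)\cap\Res(\Omega)$ and $j\ge1+\beta(B)$. Lemma~\ref{lem:enlarge}(a) and \eqref{eq:test} give
\[
\mu\big(\Sigma(B,Kj)^{*j}\big)\le CD_\mu^{4j}\,2^{(N-\alpha K)j}\mu(B).
\]
For $K$ sufficiently large, independently of $B$ and $j$, the right side is less than $\mu(B)$. So the escape condition holds.

Conversely, under the escape condition, the limit law of the chain in Lemma~\ref{lem:escape} lies in both classes by Lemma~\ref{lem:test}.
\end{proof}

\subsection{Extension of every internal measure}

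\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}: sufficiency]
Assume the covering condition and let $\mu\in\D(E)$. Take $c$ from Lemma~\ref{lem:porous} and use $\eta=c/2$. Then $\mu(\Sigma(B,Kj))\lesssim2^{-cj/2}\mu(B)$ for $j\ge K(1+\beta(B))$. Since the layers decrease with depth, \eqref{eq:test} follows. Hence every measure in the nonempty class $\D(E)$ belongs to $\D(\Omega)\cap\Res(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}: necessity]
Assume $\varnothing\ne\D(\Omega)\subseteq\Res(\Omega)$. By part (a), the rows of Lemma~\ref{lem:escape} are available.

\emph{Uniformity.}
We claim that for every $\Lambda$ there is $K_1$ such that all $\Lambda$-admissible chains are $K_1$-good. We may increase $\Lambda$ so that the rows of Lemma~\ref{lem:escape} are $\Lambda$-admissible. Suppose that the claim fails. We build a $\Lambda$-admissible chain in stages $i=1,2,\dots$.

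Assume that its rows have been fixed on the levels below $l$. On these finitely many levels, all entries of admissible rows have a positive lower bound. So there is $A=A(l,\Lambda)$ with the following property: if two $\Lambda$-admissible chains have the same rows on the levels in $[l,l')$, their laws on each level up to $l'$ differ by a factor at most $A$.

Choose $K\ge2i$ with $2^{K/(2i)}\ge A^2$. Take a $\Lambda$-admissible chain that violates \eqref{eq:good} with this $K$, for some $B$ of radius $r_k$ and some $h\ge K(1+\beta(B))$. Copy its rows on the levels in $[l,k+h)$, if there are any. However our chain is continued, it satisfies
\[
m_{k+h}(S(B,h))>A^{-2}2^{-h/K}m_k(v_B)\ge2^{-h/i}m_k(v_B).
\]
So it is not $i$-good. Next use the rows of Lemma~\ref{lem:escape}, for at least one step, until a level is reached at which the chain is shallow with probability less than $1/i$. This is possible by \eqref{eq:shallow}, and it completes stage $i$.

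Let $\mu\in\D(E)$ be the limit law of the resulting chain. At each level, the balls $B_w$ with $w$ shallow cover $\partial\Omega$. Lemma~\ref{lem:chain} therefore gives $\mu(\partial\Omega)\lesssim1/i$ for all $i$. Thus $\mu\in\D(\Omega)$, while $\mu\notin\Res(\Omega)$ by Lemma~\ref{lem:test}. This contradiction proves the claim.

\emph{The covering.}
Given $\eta$, take $\kappa,\delta$ from Lemma~\ref{lem:coding}, then $\Lambda,C$ from Lemma~\ref{lem:entropy}, and then $K_1$ from the claim. Let $K\ge K_1$ be large, $j\ge K(1+\beta(B))$ and $h=Kj$. For every probability measure $\sigma$ on $S(B,h)$, Lemma~\ref{lem:entropy} and \eqref{eq:good} give
\[
C(1+b_\delta(\sigma))\ge(\log2)\,h/K_1.
\]
For large $K$ this implies $b_\delta(\sigma)\ge\theta h$ with $\theta=1/(2CK_1)$. So Lemma~\ref{lem:coding} applies to every such $\sigma$.

Apply it repeatedly, taking for $\sigma$ the uniform distribution on the points of $S(B,h)$ not covered by the sets $G$ already chosen. Each step removes a fraction at least $c2^{-\eta j/2}$ of the remaining points. Since $\#S(B,h)\lesssim2^{nh}$ and $h\le j^2$, the process ends after at most $C'j^22^{\eta j/2}$ steps. This is at most $2^{\eta j}$ when $K$ is large, because $j\ge K$. The corresponding sets $P_G$ have union $\Sigma(B,Kj)$, and each is $\kappa$-porous on $j$ scales in $B$.
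\end{proof}

\subsection{Doubling of every restriction}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
Let $\Omega$ be plump. For $x\in E$ and $r\le1$, the set $\Omega\cap B(x,r)$ contains a ball of radius comparable to $r$. Hence $\nu(\Omega\cap B(x,r))\asymp\nu(B(x,r))$ for every $\nu\in\D(\R^n)$, and $\Res(\Omega)\subseteq\D(\Omega)$. The same interior balls make $\Sigma(B,h)$ porous, with a fixed constant, on at least $h-C$ scales. So the covering condition holds with a single set, and part (b) gives equality.

Now suppose that $\Res(\Omega)\subseteq\D(\Omega)$ but $\Omega$ is not plump. Let $m$ be Lebesgue measure restricted to $\Omega$; it is doubling. By compactness, $\beta$ is bounded on the test balls of any fixed radius. So there are test balls $B_i$, with centers $x_i$ and radii tending to zero, such that $\beta(B_i)\to\infty$. Let $y_i$ be a point of $E\setminus B_i$ nearest to $x_i$, and put $R_i=|x_i-y_i|$. Then $B_E(x_i,R_i)=B_i$ and $\sup_{B_i}d=o(R_i)$. Compactness again gives $R_i\to0$.

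By \eqref{eq:ambient} and the doubling of $m$, we have $m(B(x_i,8R_i))=o(R_i^n)$. Consequently,
\[
\delta_i:=\sup_{B_E(x_i,4R_i)}d=o(R_i).
\]
Pass to a subsequence with $\delta_i<R_i/4$ and $x_i\to z\in\partial\Omega$. Interchanging $x_i$ and $y_i$ if necessary, we may assume $|y_i-z|\ge R_i/2$. We still have $d\le\delta_i$ on $B_E(x_i,R_i/4)$. Pass to a further subsequence such that $B(x_j,2R_j)\subset B(z,\delta_i)$ for $j>i$. Put
\[
O_i=B(y_i,R_i/4),\qquad F=\partial\Omega\setminus\bigcup_iO_i,\qquad\dd\nu=\dist(x,F)\dd x.
\]
The set $F$ is porous and contains $z$. Hence $\nu(B(x,r))\asymp r^n(r+\dist(x,F))$, and $\nu\in\D(\R^n)$.

On $B(y_i,R_i/8)$ the density of $\nu$ is at least $R_i/8$. A point of $B_E(x_i,R_i/4)$ is within $\delta_i$ of a boundary point $q\in B(x_i,R_i/2)$. This point $q$ lies in no $O_j$ with $j\le i$. If it lies in some $O_j$ with $j>i$, then $|q-z|<\delta_i$. So the density on $B_E(x_i,R_i/4)$ is at most $2\delta_i$. Since $m$ is doubling,
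\[
\frac{\nu(\Omega\cap B(y_i,R_i/8))}{\nu(\Omega\cap B(x_i,R_i/4))}\gtrsim\frac{R_i}{\delta_i}\longrightarrow\infty.
\]
Thus $\nu|_\Omega$ is not doubling, a contradiction.
\end{proof}

\begin{remark}\label{rem:sharp}
Porosity cannot be omitted from any part of Theorem~\ref{thm:main}. Take
\[
\Omega=(0,1/3)\setminus\{1/\log m:m=21,22,\dots\}.
\]
Doubling measures on an interval have no atoms and extend by reflection, so $\Res(\Omega)=\D(\Omega)\ne\varnothing$. But $\beta(B_E(0,r_k))\gtrsim2^k$ for large $k$. Thus $\Omega$ is not plump, and by \eqref{eq:growth} the escape condition fails. The covering condition fails too: it implies \eqref{eq:test} for every $\mu\in\D(E)$, and hence the escape condition, by arguments that do not use porosity of the boundary.
\end{remark}

\subsection{Monotone widths}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
After a dilation, $a=1/4$. The boundary is porous. For $(s,y)\in E$,
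\[
\min\big\{\tfrac23(f(s)-|y|),\,a-s\big\}\le d(s,y)\le f(s).
\]
Let $0<\lambda\le f(s)$. Move $(s,y)$ to the left by $\lambda/4$, and toward the axis by $\min\{|y|,\lambda/2\}$. The lower bound for $d$ shows that
\begin{equation}\label{eq:inner}
B_E((s,y),\lambda)\text{ contains a point at which }d\ge\lambda/4.
\end{equation}

Suppose that the two classes meet. Then the escape condition holds, and so does \eqref{eq:growth}. Given $s,t$ as in \eqref{eq:monotone}, choose dyadic radii with
\[
t-s\le r<2(t-s),\qquad\tfrac12\min\{s,t-s\}<r'\le\min\{s,t-s\}.
\]
Then $r/r'\le4t/s$. Put $B=B_E((t,0),r)$ and $B'=B_E((s-r',0),r')$. We have $\sup_Bd\ge f(t)/4$ by \eqref{eq:inner}, and $\sup_{B'}d\le f(s)$. So \eqref{eq:growth} gives
\[
\log_2\frac{t-s}{f(s)}\le\log_2\frac r{r'}+\beta(B')\le C\Big(1+\log_2\frac{t-s}{f(t)}+\log_2\frac ts\Big),
\]
which is \eqref{eq:monotone}.

Conversely, assume \eqref{eq:monotone}; we may take $N\ge1$. Let $B$ be a test ball with center $(t_0,y_0)$ and radius $r$, and let $j\ge3(1+\beta(B))$. Put $t_1=\max\{0,t_0-r\}$ and $t_2=\min\{a,t_0+r\}$. Then $f(t_2)\ge\sup_Bd\ge2^{-j}r$. Split $\Sigma(B,Kj)$ into the set $P_1$ of points $(s,y)$ with $s\le t_1+4^{-j}r$ and the remainder $P_2$.

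Let $(s,y)\in P_1$ and $\lambda=2^{-i}r$ with $2\le i\le2j-2$. Since $a-t_1\ge r/4$ and $f$ is nondecreasing, the point $(s+\lambda/2,y)$ lies in $E$. Its distance from $P_1$ is at least $\lambda/4$.

Let $(s,y)\in P_2$. Then $s/t_2\ge(s-t_1)/(t_2-t_1)\ge4^{-j}/2$. If $t_2-s<f(t_2)$, the Lipschitz bound gives $f(s)\ge f(t_2)/2$. Otherwise \eqref{eq:monotone} gives $f(s)\ge c(2r)^{1-N}(sf(t_2)/t_2)^N$. In both cases $f(s)\ge2^{-K'j}r$, with an integer $K'$ depending only on $c,N$. By \eqref{eq:inner}, each scale $\lambda=2^{-i}r$ with $K'j\le i\le Kj-3$ provides a point at distance at least $\lambda/8$ from $P_2$.

For $K\ge K'+4$, both sets are therefore $\frac18$-porous on $j$ scales in $B$. Since $2\le2^{\eta j}$ for $j\ge1/\eta$, the covering condition holds, and Theorem~\ref{thm:main}(b) applies.
\end{proof}

\subsection{Arbitrary open sets and nonfat sets}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
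Suppose that $\mu=\nu|_A$ with $\nu\in\D(\R^n)$. Choose $\Gamma$ such that $\nu(R)\le\Gamma\nu(Q)$ whenever $R\sim Q$. Induction gives $L^i(Q)\le\nu(Q)\le U^i(Q)$. This proves necessity in both parts.

For sufficiency, note that the limits $L_\Gamma,U_\Gamma$ satisfy the summation and neighbor inequalities of Lemma~\ref{lem:sandwich}. Also $L_\Gamma>0$, because $\mu\ne0$.

\emph{Part (a).}
Some cube has closure in $A$, so $U_\Gamma$ is finite everywhere. Lemma~\ref{lem:sandwich} gives $\nu\in\D(\R^n)$ with $\nu(Q)\asymp\mu(Q)$ whenever $\overline Q\subset A$. Every open subset of $A$ is a disjoint union of such cubes. By outer regularity, $\nu|_A\asymp\mu$ on all Borel sets. Thus $\mu+\nu|_{\R^n\setminus A}$ is comparable to $\nu$, and is the required extension.

\emph{Part (b).}
Apply Lemma~\ref{lem:sandwich} to $L_\Gamma$ and the constant function $U=L_\Gamma(Q_0)$. After multiplication by a constant, we obtain $\nu\in\D(\R^n)$ with $\mu\le\nu$. Write $\mu=g\nu$, where $0\le g\le1$ and $g=0$ off $A$. Fix $\nu_0\in\D(\R^n)$ with $\nu_0(A)=0$, and put $B_0=B(0,8\sqrt n)$.

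For a compact set $G\subset A$ with $\nu(G)>0$, we construct a measure $\nu_G$ with a doubling constant independent of $G$ such that
\begin{equation}\label{eq:piece}
\nu_G|_A=\nu|_G,\qquad\nu_G(B_0)\lesssim\nu(G)^{1/2}.
\end{equation}
Let $M$ be the uncentered maximal operator of $\nu$, and put $\omega=(M\mathbf1_G)^{1/2}$. The Coifman--Rochberg theorem (\cite{CR}; see \cite{KM} for doubling measures) states that $\int_B\omega\dd\nu\le C\nu(B)\operatorname{ess\,inf}_B\omega$ for all balls $B$, with $C$ depending only on $D_\nu$. So $\nu'=\omega\nu$ is doubling, uniformly in $G$. We have $\omega=1$ almost everywhere on $G$, and the weak type $(1,1)$ inequality gives $\nu'(B_0)\lesssim\nu(G)^{1/2}$.

Take a Whitney decomposition of $\R^n\setminus G$ into cubes with $\diam Q\le\dist(Q,G)\le4\diam Q$, and put
\[
\nu_G=\nu|_G+\sum_Q\frac{\nu'(Q)}{\nu_0(Q)}\,\nu_0|_Q.
\]
Let $t=\dist(x,G)$. If $r\ge4t$, the sizes of the Whitney cubes give
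\[
\nu'(B(x,r/4))\le\nu_G(B(x,r))\le\nu'(B(x,3r)).
\]
If $t>0$, the density of $\nu_G$ with respect to $\nu_0$ on $B(x,t/2)$ is comparable to $\nu'(B(x,t))/\nu_0(B(x,t))$. This gives doubling for $r\le t/4$. The two estimates together give $\nu_G(B(x,r))\asymp\nu'(B(x,r))$ for $r\ge t/4$. So $\nu_G$ is doubling, uniformly in $G$, and \eqref{eq:piece} holds.

Write $g=\sum_{m\ge1}2^{-m}\mathbf1_{A_m}$ with Borel sets $A_m\subset A$. By inner regularity, $A_m$ is, up to a $\nu$-null set, a disjoint union of compact sets $G_{m,i}$, $i\ge0$, with $\nu(G_{m,i})\le4^{-i}\nu(A)$. Omit the null ones. By \eqref{eq:piece}, the measure $\sum_{m,i}2^{-m}\nu_{G_{m,i}}$ is finite on $B_0$. Its terms have a common doubling constant, so it belongs to $\D(\R^n)$. Its restriction to $A$ is $g\nu=\mu$.
\end{proof}

\end{document}
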